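# A short proof of the Dey–Xin rectangular approximation and stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Xin bound the bottleneck distance between two-parameter interval decomposable modules in terms of their interleaving distance and the errors of their optimal rectangular approximations. Their proof relies on Bjerkevik's stability theorem, and they find the approximations by a quartic-time search. We give a short proof from the definitions. Stability follows by evaluating the interleaving on one vector, at the centre of one rectangle. An optimal approximation of an interval is the bounding box of one of its erosions, and can be computed in linear time.

## 1. The theorem and previous proofs

Fix a field $k$. A *module* is a functor from the poset $\mathbb R^n$ to finite-dimensional $k$-vector spaces. Scalars are added to vectors coordinatewise, and $\wedge,\vee$ denote coordinatewise minimum and maximum.

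A set $I$ is *order-convex* if $x\le y\le z$ and $x,z\in I$ imply $y\in I$. The module $k_I$ is then $k$ on $I$ and zero elsewhere, with identity maps inside $I$. An *interval* is a nonempty, order-connected, order-convex set. A *rectangle* is a product of nonempty real intervals, which may be unbounded and may or may not contain their endpoints.

A module is *interval decomposable* or *rectangle decomposable* if it is a direct sum of the corresponding modules $k_I$. Sums are finite, as in the definition of the bottleneck distance in [1]. Infinite sums are treated in §6.2.

A *$t$-interleaving* of $M$ and $N$ is a pair of natural families $f_x:M_x\to N_{x+t}$ and $g_x:N_x\to M_{x+t}$ whose two composites are the structure maps. The distance $d_I(M,N)$ is the infimum of such $t\ge0$. The distance $d_B(M,N)$ is the infimum of the costs of partial matchings between the summands. The cost is the supremum of the $d_I$-distances from each summand to its partner, or to $0$ if it has none.

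Composing interleavings or matchings gives the triangle inequalities. Taking direct sums of interleavings gives $d_I\le d_B$.

**Theorem 1** (Dey–Xin [1, §3.2 and Theorem 3.7]). *Let $n=2$. Every interval decomposable module $M$ has a $d_B$-nearest rectangle decomposable module $M^*$, computable in polynomial time when the intervals are staircase polygons. Put $\epsilon_M^*=d_B(M,M^*)$. For any two interval decomposable modules,*
$$
d_I(M,N)\le d_B(M,N)\le d_B(M^*,N^*)+\epsilon_M^*+\epsilon_N^*
\le 3d_I(M,N)+4(\epsilon_M^*+\epsilon_N^*).
$$

The theorem has two ingredients, and we prove both.

### Stability for rectangles

**Theorem 2** (Bjerkevik [2]). *Rectangle decomposable modules $P,Q$ over $\mathbb R^n$ satisfy $d_B(P,Q)\le(2n-1)\,d_I(P,Q)$.*

Dey and Xin cite this result, which contains all the difficulty of their inequality. The simplest proof I know for $n\ge2$ is Bjerkevik's, later adapted to hook modules in [3]. Moy's recent short proof [4] concerns $n=1$, and the general theorem of [5] bounds the weaker Hausdorff distance.

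Bjerkevik splits the rectangles into types and orders each type by a height function. He proves one lemma on closeness and another on nonvanishing of composites, and uses them to show that a matrix product is triangular. He then applies Hall's theorem twice and merges the two matchings by a Cantor–Bernstein construction.

We keep his height function and his idea of verifying Hall's condition. **The new step is the verification (Lemma 5).** We take a linear dependence and test it at the centre of its highest rectangle. Composites of rectangle morphisms never have to be analysed, and no triangular matrix is needed. Cutting by a large cube removes the types. One standard alternating-path argument, of the kind used to prove the Hall and Mendelsohn–Dulmage theorems, then gives the matching.

### The nearest rectangle

For a polygon with $v$ vertices, Dey and Xin find a nearest rectangle by solving $O(v^4)$ small optimization problems. Correctness rests on the interleaving criterion of [6], a comparison with the Hausdorff distance, and a decomposition into diagonal bands. They also show that shrinking the bounding box is optimal if both ends of the polygon are thick enough.

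**We replace this machinery by an explicit description**, valid for every interval $I\subseteq\mathbb R^2$. For $t\ge0$, define the *erosion*
$$E_t=\{x: x-t\in I\text{ and }x+t\in I\}.$$
Erosions are a familiar tool in persistence; see for example [7]. By order-convexity, $E_t$ shrinks as $t$ grows. Call $t$ *bad* if some $x,y\in E_t$ satisfy
$$(x\wedge y)+t\notin I\qquad\text{or}\qquad (x\vee y)-t\notin I. \tag{1}$$
Let $\epsilon(I)$ be the supremum of the bad numbers, or $0$ if there are none. Let $B(I)$ be the smallest rectangle containing $\bigcup_{s>\epsilon(I)}E_s$, or the empty set if this union is empty.

**Theorem 3.** *If $R$ is a rectangle or is empty, then $d_I(k_I,k_R)\ge\epsilon(I)$. Equality holds for $R=B(I)$.*

To my knowledge, Theorem 3 and the resulting $O(v)$ algorithm are new. No cited result is used in the proofs below.

## 2. Maps between interval modules

The observations in this section are standard; compare [2, 6].

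**Lemma 4.** *Let $I,J$ be order-convex.*

**(a)** *Suppose a morphism $\chi:k_I\to k_J$ is nonzero at $z$. If $x$ is a point of $I$ below $z$, or a point of $J$ above $z$, then $x\in I\cap J$ and $\chi_x=\chi_z$.*

**(b)** *The modules $k_I,k_J$ are $t$-interleaved if the following conditions hold, both as written and with $I,J$ exchanged:*

- *(i) if $x\le y$, $x\in I$ and $y+t\in J$, then $y\in I$ and $x+t\in J$;*
- *(ii) if $x-t,\ x+t\in I$, then $x\in J$.*

*Proof.* Part (a) is the naturality square for $x$ and $z$. For (b), take each interleaving map to be the identity when its source and target are both $k$, and zero otherwise. A required square or triangle commutes trivially if its first or last space is zero. Otherwise, (i) and (ii) say that all its spaces are $k$, so all its maps are identities. ∎

Write $a_R,b_R$ for the lower and upper corners of a rectangle $R$, and put $v_R=(a_R,b_R)\in[-\infty,\infty]^{2n}$. Then:

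> **(M)** A nonzero morphism $\chi:k_R\to k_S$ of rectangle modules is multiplication by a single scalar on $R\cap S$, and $v_S\le v_R$.

Indeed, let $\chi_z\ne0$ and $x\in R$. Since $x\wedge z\in R$, Lemma 4(a) gives $x\wedge z\in S$. As $x$ is arbitrary, $a_S\le a_R$. If also $x\in S$, the same lemma gives $\chi_x=\chi_{x\wedge z}=\chi_z$. Using joins instead of meets gives $b_S\le b_R$.

## 3. Proof of Theorem 2

Let $f,g$ be a $\delta$-interleaving of $P$ and $Q$, and put $\Delta=(2n-1)\delta$. Repeated summands count as distinct rectangles.

Call a rectangle *wide* if all its sides are longer than $2\Delta$. Call $R,S$ *close* if $\|v_R-v_S\|_\infty\le\Delta$, where equal infinite endpoints differ by $0$. For every $t>\Delta$, Lemma 4(b) shows that close rectangles are $t$-interleaved, and that a rectangle which is not wide is $t$-interleaved with $0$. It therefore suffices to find **a matching of close pairs that covers all wide rectangles**.

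### Step 1: we may assume the rectangles are bounded

Replace all spaces of $P$ and $Q$ outside a cube $W=[-L,L]^n$ by zero, and keep the maps between the remaining spaces. We still have an interleaving, because a square or triangle that starts and ends in $W$ lies entirely in $W$. Each rectangle $R$ becomes $R\cap W$. For large $L$, this changes neither wideness nor closeness.

### Step 2: Hall's condition

Let $m_R$ be the centre of $R$, and call the sum of its coordinates the *height* of $R$. By (M), the components of $f$ and $g$ are scalars $f_{SR}$ and $g_{RS}$, taken to be $0$ for zero components. Write $R\to S$ if the component from $R$ to $S$ is nonzero. By (M), this implies $v_S\le v_R+\delta$.

We use the following fact twice.

> **(∗)** If $d$ numbers are each at most $r$ and have nonnegative sum, then each is at least $-(d-1)r$.

Applied to the $2n$ coordinates of $v_S-v_R$, it shows that *an arrow which does not lower the height joins close rectangles*.

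**Lemma 5.** *Let $A$ be a finite set of wide rectangles of $P$. Let $\Gamma(A)$ be the set of rectangles of $Q$ close to a member of $A$. Then $|\Gamma(A)|\ge|A|$.*

*Proof.* Otherwise the linear system
$$\sum_{R\in A}f_{SR}\,c_R=0\qquad(S\in\Gamma(A)) \tag{2}$$
has a nonzero solution. Let $T$ be a highest rectangle with $c_T\neq0$, and let $z$ be its centre. Let $u\in P_{z-\delta}$ have coordinate $c_R$ for each $R\in A$ containing $z-\delta$, and all other coordinates zero.

Since $T$ is wide, it contains $z\pm\delta$. Hence the $T$-coordinate of $g_zf_{z-\delta}u$ is $c_T\ne0$. So for some $S\to T$, the $S$-coordinate of $f_{z-\delta}u$ is nonzero:
$$\sum_{R\in A,\ R\ni z-\delta}f_{SR}\,c_R\ne0. \tag{3}$$

Consider any $R\in A$ with $f_{SR}c_R\ne0$. By (3), there is at least one. We have $R\to S\to T$, and $T$ is at least as high as $R$. This has two consequences.

- One of the two arrows does not lower the height, so $S\in\Gamma(A)$.
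- The $n$ coordinates of $z-m_R$ are at most $2\delta$ and have nonnegative sum. By (∗), the coordinates of $z-\delta-m_R$ lie in $[-\Delta,\delta]$. Since $R$ is wide, it contains $z-\delta$.

By the second point, the sum in (3) equals the full sum over $A$. By the first point and (2), that sum is zero. This is a contradiction. ∎

### Step 3: the matching

Choose a matching of close pairs that covers as many wide rectangles as possible. Suppose a wide rectangle $R_0$ is uncovered. By symmetry, assume it belongs to $P$.

Let $A$ consist of $R_0$ and all rectangles of $P$ reachable from it by paths of close pairs that are alternately outside and inside the matching. Switching the matching along such a path covers $R_0$ and uncovers only the other endpoint. By maximality, every member of $A$ is therefore wide.

Every $S\in\Gamma(A)$ is matched, since otherwise switching along a path to $S$ would cover $R_0$ and uncover nothing. The partner of $S$ lies in $A\setminus\{R_0\}$. Thus $|\Gamma(A)|<|A|$, contradicting Lemma 5. This proves Theorem 2. ∎

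## 4. Proof of Theorem 3

**Lower bound.** Let $f,g$ be a $t$-interleaving of $k_I$ and $k_R$. For $x\in E_t$, we have $g_xf_{x-t}\ne0$. So $x\in R$, and both factors are nonzero.

If $x,y\in E_t$, the rectangle $R$ therefore contains $x\wedge y$ and $x\vee y$. Lemma 4(a) applied to $g$ gives $(x\wedge y)+t\in I$. Applied to $f$, it gives $(x\vee y)-t\in I$. Thus $t$ is not bad. A $t$-interleaving exists for every $t>d_I(k_I,k_R)$, so $\epsilon(I)\le d_I(k_I,k_R)$.

**Upper bound.** Put $B=B(I)$ and fix a real $t>\epsilon(I)$. We check the conditions of Lemma 4(b). The reflection $x\mapsto-x$ reverses the order and respects the definitions of $E_t$, $\epsilon(I)$ and $B$, so each statement below has a reflected version.

Let $z\in B$. By the definition of $B$, there are $s\in(\epsilon(I),t]$ and $x,y\in E_s$ with $x_1\le z_1$ and $y_2\le z_2$. Since $s$ is not bad, $(x\wedge y)+s\in I$. This and its reflected version give
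$$z+t\text{ lies above a point of }I,\qquad z-t\text{ lies below a point of }I. \tag{4}$$

*Condition (i).* Suppose $w\ge z$ and $w+t\in I$. By (4) and order-convexity, $z+t\in I$. To see that $w\in B$, put
$$x'=(x_1,\max(x_2,w_2)),\qquad y'=(\max(y_1,w_1),y_2).$$
Either $x'=x$, or $x\le x'\le w$. In the second case, $x'\pm s$ lie between the points $x-s$ and $w+t$ of $I$. So $x'\in E_s$ in both cases, and likewise $y'\in E_s$. Since $x\wedge y\le w\le x'\vee y'$, we get $w\in B$. This is (i) for the pair $(B,I)$. Its reflected version is (i) for $(I,B)$.

*Condition (ii).* One direction is the inclusion $E_t\subseteq B$. For the other, let $w-t,\ w+t\in B$. By (4), $w$ lies between two points of $I$, so $w\in I$.

Hence $k_I$ and $k_B$ are $t$-interleaved for every $t>\epsilon(I)$. ∎

A rectangle is at distance $0$ from its closure, so the closure of $B(I)$ is also optimal.

## 5. Proof of Theorem 1

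For $M=\bigoplus k_I$, put $M^*=\bigoplus k_{B(I)}$. A matching of $M$ with a rectangle decomposable module compares each $k_I$ with a rectangle module or with $0$. By Theorem 3, it costs at least $\max_I\epsilon(I)$, and the matching $I\mapsto B(I)$ attains this cost. So $M^*$ is nearest, and $\epsilon_M^*=\max_I\epsilon(I)$. We compute it in §6.1.

Now let $P,Q$ be any rectangle decomposable modules, and put $e=d_B(M,P)+d_B(N,Q)$. The triangle inequalities, Theorem 2 and $d_I\le d_B$ give
$$
d_I(M,N)\le d_B(M,N)\le d_B(P,Q)+e\le3d_I(P,Q)+e\le3d_I(M,N)+4e. \tag{5}
$$
Take $P=M^*$ and $Q=N^*$, or any other nearest modules. ∎

## 6. Computation and infinite sums

### 6.1. A linear-time algorithm

Let $I$ be a closed staircase polygon with $v$ vertices. List its minimal vertices $p_i=(\alpha_i,\beta_i)$, $1\le i\le m$, and its maximal vertices $q_j=(\gamma_j,\eta_j)$ in boundary order. In each list, first coordinates increase and second coordinates decrease. Extreme coordinates may be infinite. Then
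$$E_t=\bigcup_{i,j}\,[p_i+t,\ q_j-t].$$
The vertex $p_i$ contributes to this union exactly when $2t\le w_i$, where
$$w_i=\max_j\min(\gamma_j-\alpha_i,\ \eta_j-\beta_i). \tag{6}$$

For $x,y\in E_t$, the point $z=(x\wedge y)+t$ lies above $(\alpha_1,\beta_m)$ and below $x+t\in I$. So it is outside $I$ exactly when $z_1<\alpha_{l+1}$ and $z_2<\beta_l$ for some $1\le l<m$.

Some $x\in E_t$ has $x_1+t<\alpha_{l+1}$ exactly when some $i$ satisfies $2t\le w_i$ and $2t<\alpha_{l+1}-\alpha_i$. The second coordinate is analogous. Hence the first alternative in (1) contributes the supremum
$$
\epsilon^-=\frac12\max_{1\le l<m}\ \min\Big\{\max_i\min(w_i,\alpha_{l+1}-\alpha_i),\ \max_i\min(w_i,\beta_l-\beta_i)\Big\}, \tag{7}
$$
with $\epsilon^-=0$ if $m=1$. The same formula for $-I$ gives a number $\epsilon^+$, and $\epsilon(I)=\max(\epsilon^-,\epsilon^+)$.

If no $w_i$ exceeds $2\epsilon(I)$, then $B(I)$ is empty. Otherwise its lower corner is
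$$\epsilon(I)+\bigwedge\{p_i:w_i>2\epsilon(I)\},$$
and its upper corner is found by reflection. Direct evaluation takes $O(v^2)$ arithmetic operations, which suffices for Theorem 1.

To obtain $O(v)$, note that the minimum of a nondecreasing and a nonincreasing sequence is largest next to their crossing, or at an end if they do not cross. In (6), the crossing moves only forward as $i$ grows, so one sweep computes all the $w_i$.

In the first inner maximum of (7), replace $w_i$ by $\max(w_1,\dots,w_i)$. This does not change the value, because $\alpha_{l+1}-\alpha_i$ decreases with $i$. The crossing now moves only forward as $l$ grows, so again one sweep suffices. The second inner maximum is symmetric.

### 6.2. Infinite sums

Theorem 2, and hence (5), also holds for infinite direct sums, provided the modules involved are pointwise finite-dimensional.

For each wide $R$, choose a point $o_R$ with $a_R+\Delta<o_R<b_R-\Delta$ in every coordinate. Every rectangle close to $R$ contains $o_R$, so there are only finitely many of them.

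For bounded rectangles, the proof of Lemma 5 is unchanged. In general, given the finite set $A$, cut by a cube $W$ so large that:

- the inequalities defining $o_R$ still hold for $R\cap W$, for each $R\in A$;
- closeness is unchanged among the finitely many rectangles containing one of these points $o_R$.

If $R\in A$ and $S\cap W$ is close to $R\cap W$, then $o_R\in S$, so $S$ is close to $R$. Thus Lemma 5 holds for the uncut modules.

Apply Step 3 to a finite set $F$ of wide rectangles in place of the set of all wide rectangles. It gives a matching of close pairs covering $F$. These matchings form a closed subset of the compact space $\{0,1\}^{\{\text{close pairs}\}}$, because each member of $F$ has finitely many neighbours. As $F$ varies, the closed sets have the finite intersection property. So one matching covers all wide rectangles. ∎
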